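\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{discussion}[theorem]{}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathrm U}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
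\newcommand{\cT}{\mathcal T}
\newcommand{\bm}{\mathbf m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rtr}{Re\,tr}

\begin{document}

\title{A Gelfand--Zeitlin system for the compact symplectic group\\ and the topology of its fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gelfand--Zeitlin construction gives integrable systems on unitary and orthogonal coadjoint orbits, but produces too few functions for the compact symplectic group. We supply the missing functions. The resulting system is continuous on all of $\fsp(n)$ and adapted to the chain $\Sp(1)<\dots<\Sp(n)$. On every coadjoint orbit it consists of action variables whose image is Zhelobenko's polytope.

We determine all of its fibers. Each is a smooth isotropic submanifold, the product of a unitary Gelfand--Zeitlin fiber and an iterated bundle of quaternionic spheres. Its cohomology ring can be read from the pattern, and it is Bohr--Sommerfeld exactly when the pattern is integral. The main tool is a Hamiltonian flow that moves eigenvalues to infinity and, in the limit, turns one quaternionic branching step into two complex ones.
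\end{abstract}

\section{Introduction}\label{sec:intro}

Guillemin and Sternberg showed in 1983 that the eigenvalues of the upper-left corners of a matrix form an integrable system on each unitary or orthogonal coadjoint orbit \cite{GS1,GS2}. These \emph{Gelfand--Zeitlin} (GZ) \emph{systems} are action variables on a dense open set, and their images are polytopes whose lattice points index bases of irreducible representations. Their singular fibers are unusually well behaved. Cho--Kim--Oh \cite{CKO}, Bouloc--Miranda--Zung \cite{BMZ} and Cho--Kim \cite{CK} proved that they are smooth and isotropic. Carlson and Lane \cite{CL} then wrote them as products of biquotients and computed their cohomology.

The third classical series has been left out of this theory. Write $\fsp(n)$ for the skew-Hermitian quaternionic $n\times n$ matrices, identified with their dual. The upper-left $k\times k$ corner $X_k$ of $X\in\fsp(n)$ is conjugate to $i\operatorname{diag}(\lambda^{(k)})$ for a unique $\lambda^{(k)}_1\ge\dots\ge\lambda^{(k)}_k\ge0$. This gives $n(n-1)/2$ commuting functions on a regular orbit, where $n^2$ are needed. Representation theory predicts what the others should look like. A \emph{symplectic pattern} is an array of rows $\nu^{(1)},\lambda^{(1)},\dots,\nu^{(n)},\lambda^{(n)}$, with $\nu^{(k)},\lambda^{(k)}\in\R^k$, such that
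\begin{equation}\label{eq:pattern}
\begin{gathered}
\lambda^{(k)}_1\ge\nu^{(k)}_1\ge\lambda^{(k)}_2\ge\dots\ge\lambda^{(k)}_k\ge\nu^{(k)}_k\ge0,\\
\nu^{(k)}_1\ge\lambda^{(k-1)}_1\ge\nu^{(k)}_2\ge\dots\ge\lambda^{(k-1)}_{k-1}\ge\nu^{(k)}_k .
\end{gathered}
\end{equation}
The patterns with top row $\lambda^{(n)}=\lambda$ form a polytope $\Delta_\lambda$. Zhelobenko \cite{Zh} proved that for integral $\lambda$ its lattice points are counted by the dimension of the irreducible representation with highest weight $\lambda$. The difficulty is that the rows $\nu^{(k)}$ do not correspond to any compact subgroup between $\Sp(k-1)$ and $\Sp(k)$.

Two kinds of substitute are known. Harada \cite{Ha} completed the $\lambda^{(k)}$ to an integrable system by taking a classical limit of Molev's construction of a basis \cite{Mo}; her additional functions are polynomials rather than action variables. Toric degenerations, following Harada--Kaveh \cite{HK} and Hoffman--Lane \cite{HL}, give action variables with polytopal image on the coadjoint orbits of any compact group. As Carlson and Lane point out, however, the singular fibers of systems obtained in this way are largely unknown. Their study is Problem~2.9 of Bolsinov \emph{et al.}\ \cite{BMMT}, who expect them to be manifolds or orbifolds in most cases.

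We construct the rows $\nu^{(k)}$ and find every fiber. To state the result, for $t_1\le\dots\le t_r$ put
\[
V(t_1,\dots,t_r)=\big\{(q_1,\dots,q_r)\text{ orthonormal in }\Hq^{t_r}:\ q_s\in\Hq^{t_s}\text{ for all }s\big\}.
\]
Given a symplectic pattern $p$, let $d_k$ be the number of zeros in $\lambda^{(k)}$, with $d_0=0$. This sequence moves by steps of size at most one. Let $r$ be its number of descents and $t_s$ the number of ascents before the $s$th descent, and write $V_p=V(t_1,\dots,t_r)$. Padding the rows of $p$ with zeros to lengths $1,2,\dots,2n$ gives a GZ pattern for $\U(2n)$. Write $F^\U_p$ for the corresponding unitary GZ fiber.

\begin{main}\label{thm:A}
There are continuous $\Sp(k-1)$-invariant functions $\nu^{(k)}\colon\fsp(k)\to\R^k$ such that the map $\Psi(X)=\big(\nu^{(k)}(X_k),\lambda^{(k)}(X_k)\big)_{k\le n}$ has the following properties on every coadjoint orbit $\Orb_\lambda$ of $\Sp(n)$.
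\begin{enumerate}
\item[(a)] The image of $\Psi$ is $\Delta_\lambda$.
\item[(b)] The preimage of the relative interior $\Delta_\lambda^\circ$ is open and dense. There $\Psi$ is smooth, and is the moment map of a free Hamiltonian action of a torus of dimension $\frac12\dim\Orb_\lambda$.
\item[(c)] Every fiber $\Psi^{-1}(p)$ is a connected, embedded, isotropic submanifold, diffeomorphic to $F^\U_p\times V_p$.
\item[(d)] The ring $H^*(\Psi^{-1}(p);\Z)$ is an exterior algebra. It has a generator of degree $2d-1$ each time a positive number occurs $d$ times in one row of $p$ and $d-1$ times in the next row up. It has a generator of degree $4d-1$ for each $k$ with $d_{k-1}=d$ and $d_k=d-1$.
\item[(e)] If $\lambda$ is integral, then a fiber $\Psi^{-1}(p)$, singular or not, is Bohr--Sommerfeld if and only if $p$ is integral. Thus the number of Bohr--Sommerfeld fibers is the dimension of the irreducible representation with highest weight $\lambda$.
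\end{enumerate}
\end{main}

Together with \cite{CKO,BMZ,CK}, this shows that every coadjoint orbit of every compact classical group carries a GZ system with smooth isotropic fibers. Theorem~\ref{thm:A} follows from a direct comparison of the symplectic and unitary Lie algebras. Let $\Herm(N)$ be the space of complex Hermitian $N\times N$ matrices.

\begin{main}\label{thm:B}
There is a continuous map $\Pi\colon\fsp(n)\to\Herm(2n)$ with image
\[
\cT=\{A\ge0:\ \rk A_{2k}\le k\text{ for all }k\}.
\]
The corner $\Pi(X)_{2k}$ depends only on $X_k$ and has eigenvalues $(\lambda^{(k)},0,\dots,0)$. On the set of $X$ whose corners have prescribed ranks, $\Pi$ is a trivial smooth bundle over its image, with fiber $V(t_1,\dots,t_r)$. On the intersection of this set with any orbit, $\Pi$ pulls the Kirillov--Kostant--Souriau form of the unitary orbit back to that of the symplectic orbit.
\end{main}

The missing row $\nu^{(k)}$ consists of the $k$ largest eigenvalues of $\Pi(X)_{2k-1}$.

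\begin{example}
The pattern with rows, from the top down,
\[
(6,4,2),\quad(4,4,1),\quad(4,2),\quad(3,0),\quad(0),\quad(0)
\]
gives a Lagrangian fiber $(S^1)^3\times S^3\times S^3$ in a regular orbit of $\Sp(3)$. One $S^3$ is unitary and comes from the repeated entry $4$. The other is quaternionic and comes from the zero in $\lambda^{(1)}$. In the orbit of $\Sp(2d)$ with $\lambda=(1,\dots,1)$, the condition $X_d=0$ defines a Lagrangian fiber $V(d,\dots,d)=\Sp(d)$.
\end{example}

The idea that one symplectic branching step should resemble two unitary ones comes from representation theory. Wallach--Yacobi \cite{WY} and Yacobi \cite{Ya} identified the corresponding multiplicity spaces and branching algebras. To realize this idea on the orbits themselves, we pass to the noncompact group $\mathrm O^*(2m)$ by means of a dual pair, in the manner of Kazhdan--Kostant--Sternberg \cite{KKS}, and use a cross-section of the kind studied by Weinstein \cite{We}. On it we find a Hamiltonian flow that adds the same number $R$ to all eigenvalues. As $R\to\infty$ the quaternionic problem becomes a complex one. Related deformations were used by McDuff \cite{Mc} and Deltour \cite{De} to linearize noncompact orbits. Most of our work is at the other end, $R=0$. There the flow is singular, and the quaternionic spheres appear.

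The functions $\nu^{(k)}$ involve no choices, but they are defined by the limit of an explicit differential equation and we do not have a closed formula for them. We do not prove that $\Psi$ arises from an algebraic toric degeneration, and we do not treat the exceptional groups.

\medskip
\noindent\emph{Organization of the paper.}
Section~\ref{sec:setup} collects the facts we use about unitary GZ systems and fixes notation. Section~\ref{sec:flow} constructs the flow and studies its two ends. In Section~\ref{sec:Pi} we build $\Pi$ and prove Theorem~\ref{thm:B}. Section~\ref{sec:fibers} deduces Theorem~\ref{thm:A}.

\section{Patterns and frames}\label{sec:setup}

\subsection{Known facts in the unitary case}

The unitary GZ map $\Psi_\U$ sends $A\in\Herm(N)$ to the array whose row $r$ lists the eigenvalues of $A_r$ in decreasing order. An \emph{M-shape of width $d$} in such an array is a number that occurs $d$ times in some row $r<N$ and $d-1$ times in row $r+1$. We use the following results, which hold on every orbit.

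\begin{enumerate}
\item[(U1)] The image of $\Psi_\U$ is the polytope of interlacing arrays with the given top row \cite{GS1}.
\item[(U2)] A simple eigenvalue of $A_r$, with eigenprojection $P$, is a smooth function near $A$. Its Hamiltonian flow is $A\mapsto e^{itP}Ae^{-itP}$, up to the sign of $t$. These flows commute and preserve $\Psi_\U$ \cite{GS1}.
\item[(U3)] Every fiber is a connected, embedded, isotropic submanifold \cite{CKO,BMZ}.
\item[(U4)] The integral cohomology of a fiber is an exterior algebra, with one generator of degree $2d-1$ for each M-shape of width $d$ \cite[\S5.2]{CL}.
\item[(U5)] The flows (U2) of the M-shapes of width one define a free torus action on the fiber. The fiber is equivariantly the product of this torus and a simply connected manifold, which is a point if there are no other M-shapes \cite[\S\S3.5, 3.6, 5.1]{CL}; see also \cite{CKO}.
\end{enumerate}

\subsection{The symplectic polytope as a face}

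Put $\tilde\lambda=(\lambda,0,\dots,0)\in\R^{2n}$. Padding rows with zeros identifies $\Delta_\lambda$ with the face of the unitary polytope of $\tilde\lambda$ on which row $r$ has at most $\lceil r/2\rceil$ nonzero entries. We make this identification from now on. The preimage of this face under $\Psi_\U$ is the intersection of the orbit of $\tilde\lambda$ with $\cT$. Since all entries are nonnegative, the number $0$ never forms an M-shape.

\begin{lemma}\label{lem:interior}
Let $p\in\Delta^\circ_\lambda$. The M-shapes of $p$ all have width one, and they are exactly the entries that are nonconstant on $\Delta_\lambda$. There are $\dim\Delta_\lambda$ of them. The sequence $(d_k)$ of $p$ has no descents.
\end{lemma}

\begin{proof}
Entry $l$ of row $r$ is bounded below by $\tilde\lambda_{l+2n-r}$. It is bounded above by $\lambda_l$ if $l\le\lceil r/2\rceil$, and by $0$ otherwise. Order the positions by the interlacing inequalities. An array that takes the upper bounds on an upward closed set of positions, and the lower bounds elsewhere, lies in $\Delta_\lambda$. So an entry whose bounds differ is not identically equal to any neighbor, and hence differs from all its neighbors at $p$. These entries are M-shapes of width one, and can be varied independently near $p$.

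If entry $l$ of row $r$ is a positive constant, it equals $\lambda_l$, and so does entry $l$ of row $r+1$. Such entries therefore form no M-shape. Finally, $\lambda^{(k)}_l>0$ at $p$ exactly when $\lambda_l>0$, so $d_k$ is nondecreasing.
\end{proof}

\subsection{Quaternionic matrices}

\begin{discussion}[Conventions]
We regard $\Hq^m$ as a right vector space over $\Hq$, and hence over $\C$. A quaternionic matrix splits as $A=A_0+A_1$, where the \emph{even} part $A_0$ has entries in $\C$ and commutes with $i$, and the \emph{odd} part $A_1$ has entries in $\C j$ and anticommutes with $i$. Parity is multiplicative and preserved by adjoints. The real trace $\rtr$ is cyclic and vanishes on odd matrices. If $x=u+u'j$ with $u,u'\in\C^m$, then
\[
(xx^*)_0=uu^*+u'u'^*.
\]
We write $\Herm^+(m)$ for the positive definite elements of $\Herm(m)$. For matrices of any size we put
\[
\theta(Z)=\rtr(Z^*i\,dZ),
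\]
so that $\theta(u+u'j)=\theta(u)+\theta(u')$. A map on a subset of a Euclidean space is called \emph{smooth} if it extends smoothly near each point.
\end{discussion}

\begin{discussion}[Frames]\label{rmk:frames}
A \emph{frame} for $X\in\fsp(k)$ of rank $m$ is a matrix $Z\in\Hq^{m\times k}$ with
\[
Z^*iZ=X,\qquad \Lambda:=ZZ^*\in\Herm^+(m).
\]
Equivalently $Z=\Lambda^{1/2}f^*$, where $f^*f=1$ and $X=f\,i\Lambda f^*$. The columns of $f$ are an orthonormal basis of the positive spectral subspace of the complex-linear operator $v\mapsto-Xvi$. So frames are unique up to left multiplication by $\U(m)$, and can be chosen locally smooth where the rank is constant. We have $\ker Z=\ker X$, and the eigenvalues of $\Lambda$ are the nonzero entries of $\lambda^{(k)}$. Likewise, a \emph{frame} for a Hermitian matrix $A\ge0$ of rank $m$ is a complex matrix $W$ with $m$ rows and $W^*W=A$.

The frames with a fixed $\Lambda$ form a principal bundle over the orbit, on which $\theta=-\rtr(i\Lambda f^*df)$. Thus $d\theta$ is the pullback of the Kirillov--Kostant--Souriau form, which we normalize in this way for both $\Sp(n)$ and $\U(N)$. For an integral orbit, $\theta$ is the connection form of the prequantum line bundle. An isotropic submanifold is \emph{Bohr--Sommerfeld} if this connection has trivial holonomy on it.
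\end{discussion}

\section{A flow that shifts eigenvalues}\label{sec:flow}

\subsection{The vector field}

\begin{discussion}[The group $\mathrm O^*(2m)$]
Let $G=\{g\in\Hq^{m\times m}:g^*ig=i\}$. Its even elements form $\U(m)$, and its Lie algebra contains every odd Hermitian matrix. Write $g=a+b$ with $a$ even and $b$ odd. Then $g^{-1}=a^*-b^*$, so
\[
a^*a-b^*b=aa^*-bb^*=1,\qquad a^*b=b^*a,\qquad ab^*=ba^*.
\]
It follows that $\zeta:=ba^{-1}$ and $a^{-1}b$ are odd and Hermitian, that $\|\zeta\|<1$, and that
\begin{equation}\label{eq:g}
g=(1+\zeta)a,\qquad a^*(1-\zeta^2)a=1,\qquad ga^{-1}b=\zeta g,\qquad g(1-a^{-1}b)g^*=1+\zeta.
\end{equation}
Every positive definite quaternionic matrix $B$ has the form $gMg^*$ with $g\in G$ and $M\in\Herm^+(m)$. Indeed, write $B^{1/2}iB^{1/2}=q\,iMq^*$ with $q\in\Sp(m)$, and take $g=B^{1/2}qM^{-1/2}$.
\end{discussion}

Let
\[
\cP=\big\{(g,M,x)\in G\times\Herm^+(m)\times\Hq^m:\ \Lambda:=gMg^*+xx^*\text{ is even}\big\},
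\]
and put
\[
\Theta=\rtr(Mg^*i\,dg)+\theta(x),\qquad \psi=-\arg\det a.
\]
The group $\U(m)\times\U(m)$ acts on $\cP$ by $(g,M,x)\mapsto(hgh'^*,h'Mh'^*,hx)$. Define odd Hermitian matrices $\beta$ and $\alpha$ as the unique solutions of
\begin{equation}\label{eq:lyap}
\Lambda\beta+\beta\Lambda=-\zeta,\qquad M\alpha+\alpha M=-a^{-1}b.
\end{equation}

\begin{proposition}\label{prop:flow}
The set $\cP$ is a manifold, and the equations
\begin{equation}\label{eq:flow}
\dot g=\beta g+g\alpha,\qquad\dot x=\beta x,\qquad\dot M=1
\end{equation}
define an invariant vector field $\xi$ on it. We have $\dot\Lambda=1$, $\ \mathcal L_\xi\Theta=d\psi$, and $\mathcal L_\xi d\psi=0$. Integral curves exist for as long as $M$ stays positive definite.
\end{proposition}

\begin{proof}
Work in the larger manifold where $M$ is any quaternionic Hermitian matrix and $\Lambda$ is unconstrained. Consider three tangent vectors.

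The first is $\dot M=1-a^{-1}b$, with $g$ and $x$ fixed. It gives $\dot\Lambda=1+\zeta$ by \eqref{eq:g}, and $\Theta$ vanishes on it. Since $g^*i=ig^{-1}$ and $(1-a^{-1}b)i=ia^{-1}g$, its contraction with $d\Theta$ is
\[
\rtr\big((1-a^{-1}b)g^*i\,dg\big)=\rtr(ia^{-1}dg)=d\psi.
\]
The second is $\dot g=\beta g$, $\dot x=\beta x$, with $M$ fixed, and gives $\dot\Lambda=\beta\Lambda+\Lambda\beta$. It comes from an action of $G$ preserving $\Theta$. So $\Theta$ takes the value $\rtr(\Lambda i\beta)$ on it, and its contraction with $d\Theta$ is $-\rtr(d\Lambda\,i\beta)$.

The third is $\dot g=g\alpha$, $\dot M=-\alpha M-M\alpha$, with $x$ fixed, and gives $\dot\Lambda=0$. It also comes from an action preserving $\Theta$, and the corresponding expressions are $\rtr(Mi\alpha)$ and $-\rtr(dM\,i\alpha)$.

Vectors of the second kind move the odd part of $\Lambda$ in any direction, so $\cP$ is a manifold. By \eqref{eq:lyap}, the sum $\xi$ of the three vectors has $\dot M=\dot\Lambda=1$, so it is tangent to $\cP$. On $\cP$ the matrices $\Lambda$ and $M$ are even, so the four traces involving $\alpha$ or $\beta$ vanish. Hence $\Theta(\xi)=0$ and $\iota_\xi d\Theta=d\psi$. This gives $\mathcal L_\xi\Theta=d\psi$ and $d\psi(\xi)=0$. Finally, the equation $gMg^*+xx^*=\Lambda$ bounds $g$ and $x$ on any compact time interval where $M>0$.
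\end{proof}

\begin{discussion}[Closed equations]\label{rmk:closed}
For a quaternionic Hermitian matrix $B$, define a complex-linear operator on $\Hq^m$ by
\[
T_Bv=-Bivi.
\]
It satisfies $T_B(vj)=-(T_Bv)j$. If $B=gMg^*$, then $T_B(gw)=gMw$ for even $w$, and $T_B(gw)=-gMw$ for odd $w$. So the positive spectral subspace of $T_B$ is
\[
L=g\C^m=\{w+\zeta w:w\in\C^m\},
\]
and the negative one is $Lj$. Therefore $\zeta=\zeta(B)$ is a smooth function of $B>0$, homogeneous of degree zero, with $\zeta(1)=0$. Since $B=\Lambda-xx^*$, the equation for $x$ in \eqref{eq:flow} involves only $\Lambda$ and $x$.

Suppose $M=M'\oplus M''$ is block diagonal, and let $y$ and $\eta$ be the columns of $g$ and $g\alpha$ belonging to the first block. Multiply the second equation in \eqref{eq:lyap} by $g$ and use \eqref{eq:g}. This gives
\begin{equation}\label{eq:y}
\dot y=\beta y+\eta,\qquad\eta M'-T_B\eta=-\zeta y,
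\end{equation}
where $T_B$ acts on columns. The columns of $\eta$ lie in $Lj$, where $T_B$ is negative, so \eqref{eq:y} determines $\eta$. Thus the equations for $(x,y)$ are also closed.
\end{discussion}

\subsection{The two ends of a trajectory}

Let $\Lambda,M\in\Herm(m)$ be positive \emph{semi}definite. A \emph{trajectory of type $(\Lambda,M)$} is an integral curve $R\mapsto(g,M+R,x)$, defined for $0<R<\infty$, with
\begin{equation}\label{eq:traj}
g(M+R)g^*+xx^*=\Lambda+R.
\end{equation}
Along it we write $B=\Lambda+R-xx^*$.

\begin{lemma}\label{lem:infty}
In the variable $\tau=1/R$, the equations of a trajectory are smooth up to $\tau=0$. The limit of $(g,x)$ as $R\to\infty$ gives a bijection from the trajectories of type $(\Lambda,M)$ to the pairs $(\kappa,x)\in\U(m)\times\Hq^m$ with
\begin{equation}\label{eq:infty}
\kappa M\kappa^*+(xx^*)_0=\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
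The matrix $\zeta=\zeta\big(1+\tau(\Lambda-xx^*)\big)$ is $\tau$ times a smooth function of $(\Lambda,x,\tau)$, and $a^{-1}b=g^{-1}\zeta g$. Solving \eqref{eq:lyap} contributes another factor of $\tau$. So $\alpha$ and $\beta$ are $\tau^2$ times smooth functions, which is the first claim.

On any integral curve satisfying \eqref{eq:traj}, $g$ is bounded as $R\to\infty$. So is $x$: since $(g^*g)_0\ge1$, taking traces gives $|x|^2\le\tr\Lambda-\tr M$. Hence $(g,x)$ has a limit, which determines the curve, and $b=O(\tau)$. As $(gg^*)_0=1+2bb^*$, the even part of \eqref{eq:traj} tends to \eqref{eq:infty}. This paragraph does not use $M\ge0$.

Conversely, given $(\kappa,x)$, solve the closed equation for $x$ starting at $\tau=0$. For large $R$ we have $B>0$, so this solution lifts to an integral curve of $\xi$. Its limit satisfies \eqref{eq:infty} with some $(\kappa_1,M_1)$ in place of $(\kappa,M)$, so $\kappa_1M_1\kappa_1^*=\kappa M\kappa^*$. Acting by the second factor $\U(m)$, we arrange that $(\kappa_1,M_1)=(\kappa,M)$. The curve extends to all $R>0$ by Proposition~\ref{prop:flow}.
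\end{proof}

\begin{lemma}\label{lem:speed}
Consider a trajectory of type $(\Lambda,M'\oplus M'')$ with $M'>0$, and let $y$ be as in~\ref{rmk:closed}. For $R\le1$,
\[
|\dot x|\le R^{-1/2},\qquad\|\dot y\|\le KR^{-1/2},
\]
where $K$ depends only on $m$, an upper bound for $\|\Lambda\|$, and a positive lower bound for $M'$. In particular $x$ and $y$ have limits at $R=0$.
\end{lemma}

\begin{proof}
Put $\Lambda_R=\Lambda+R$, so that $\beta=-\int_0^\infty e^{-s\Lambda_R}\zeta e^{-s\Lambda_R}\,ds$. If $zz^*\le\Lambda_R$, then $z=\Lambda_R^{1/2}z'$ with $\|z'\|\le1$. Since $\|\zeta\|<1$ and $\|e^{-s\Lambda_R}\Lambda_R^{1/2}\|\le(2es)^{-1/2}$,
\[
\|\beta z\|\le\int_0^\infty e^{-sR}(2es)^{-1/2}\,ds\le R^{-1/2}.
\]
This applies to $z=x$ and to $z=y(M'+R)^{1/2}$, and the latter also shows that $y$ is bounded.

It remains to bound $\eta$. We may assume $M'$ is diagonal. Each column of $\eta$ is then obtained from a column of $-\zeta y$ by inverting $\mu+R-T_B$ on $Lj$, where $\mu$ is an eigenvalue of $M'$. This operator is bounded above, and its eigenvalues are at least $\mu$. By Cramer's rule its inverse is bounded.
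\end{proof}

\subsection{Quaternionic and complex links}

The following data will connect a frame of a matrix to a frame of its corner.

\begin{definition}
Fix $m'\le m$ and put $\delta=m-m'$. Below, $\Lambda\in\Herm^+(m)$, $M\in\Herm^+(m')$ and $x\in\Hq^m$.

A \emph{complex link} is a tuple $(\Lambda,M,x,\kappa)$ with $\kappa\in\C^{m\times m'}$,
\[
\kappa^*\kappa=1,\qquad\Lambda=\kappa M\kappa^*+(xx^*)_0.
\]
A \emph{quaternionic link} is a tuple $(\Lambda,M,x,y)$ with $y\in\Hq^{m\times m'}$ and $y^*iy=i$, such that $C:=\Lambda-xx^*-yMy^*$ satisfies
\[
C\ge0,\qquad Ciy=0,\qquad CiC=0.
\]
Write $\cB$ and $\cA$ for the sets of complex and quaternionic links. Both carry an action of $\U(m)\times\U(m')$. The set $\cB$ is a manifold, parametrized by an open set of triples $(M,x,\kappa)$.
\end{definition}

\begin{lemma}\label{lem:link}
For a quaternionic link, put $B=\Lambda-xx^*$ and $E=\{v:y^*iv=0\}$.
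\begin{enumerate}
\item[(i)] We have $\delta\le2$. The rank of $C$ is $1$ if $\delta=2$, and $C=0$ otherwise.
\item[(ii)] We have $\Hq^m=y\Hq^{m'}\oplus E$ and $T_By=yM$. On $E$, the operator $T_B$ has square zero and image $\im C$.
\item[(iii)] The matrices $B$ and $M$ determine $y$ up to a unitary matrix commuting with $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $E$ has quaternionic dimension $\delta$ and is nondegenerate for the form $v^*iw$. It contains the isotropic subspace $\im C$, so $\rk C\le\delta/2$. Also $m=\rk\Lambda\le m'+\rk C+1$. This proves (i). For $v\in E$ we have $T_Bv=-Civi$, and (ii) follows. By (ii), the columns of $y$ are a complex basis of the positive spectral subspace of $T_B$, in which $T_B$ has matrix $M$. With $y^*iy=i$, this gives (iii).
\end{proof}

Given a complex link, complete $\kappa$ to a unitary matrix. Lemma~\ref{lem:infty} gives a trajectory of type $(\Lambda,M\oplus0)$. Let $y$ be the first $m'$ columns of $g$. The curve $(x(R),y(R))$ does not depend on the completion, by invariance of $\xi$.

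\begin{theorem}\label{thm:link}
The map $(\Lambda,M,x,\kappa)\mapsto(\Lambda,M,x(0),y(0))$ is an equivariant diffeomorphism $\cB\to\cA$. For any smooth family of quaternionic links and matrices $c$ with $cc^*=C$,
\begin{equation}\label{eq:forms}
\rtr(My^*i\,dy)+\theta(c)+\theta(x(0))=\rtr(iM\kappa^*d\kappa)+\theta(x(\infty)).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the map is onto $\cA$.} Write $g=(y,y'')$ and $C_R=B-y(M+R)y^*=Ry''y''^*$. Then $C_R\ge0$ and $C_Riy=0$. Also $C_RiC_R=R^2(i-yiy^*)$, because $gig^*=i$. Letting $R\to0$ shows that the limit is a quaternionic link.

Now let $(\Lambda,M,x,y)\in\cA$. For $0<t<1$ the matrix $\Lambda-t^2xx^*$ is positive definite. So it equals $g_tM_tg_t^*$, and the integral curve through $(g_t,M_t,tx)$ is a trajectory with $x(0)=tx$. Choose $t\to1$ so that the $M_t$ and the endpoints at infinity converge. By Lemmas~\ref{lem:infty} and~\ref{lem:speed}, the limiting trajectory has $x(0)=x$. Comparing the eigenvalues of $T_B$ at $R=0$, we may take its type to be $(\Lambda,M\oplus0)$. By Lemma~\ref{lem:link}(iii) and equivariance, we may also arrange that $y(0)=y$.

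\smallskip
\emph{Step 2: the subspace $L$ extends smoothly to $R=0$.} Fix a point of $\cA$, and let $B_0=\Lambda-xx^*$. For $B$ near $B_0$, let $E_+(B)$ be the spectral subspace of $T_B$ for the eigenvalues near those of $M$, and $E(B)$ the one for the eigenvalues near zero. Both depend smoothly on $B$, and $E(B)$ is a quaternionic subspace of dimension $\delta$. We define a complex subspace $L'(B,R)\subseteq E(B)$, smooth in $(B,R)$ near $(B_0,0)$.
\begin{itemize}
\item If $\delta=0$, then $L'=0$.
\item If $\delta=1$, then $E(B)$ is a quaternionic line on which $v^*iv\ne0$ for $v\neq 0$. Let $L'$ be the unique complex line in it on which $v^*iv\in i\R_{\ge0}$.
\item If $\delta=2$, choose smooth vectors $e_1,e_2\in E(B)$ whose images under $T_B$ span $\im C$ over $\C$ when $B=B_0$. Let $L'$ be the complex span of $(T_B+R)e_1$ and $(T_B+R)e_2$.
\end{itemize}
On a nearby trajectory with the same $m'$, and for $R>0$, the operator $T_B$ is diagonalizable on $E(B)$ with eigenvalues $\pm R$. Its $R$-eigenspace is $y''\C^\delta$, and in each case this equals $L'$. So $\tilde L=E_+(B)\oplus L'$ extends $L$.

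The coefficient of $i$ in $v^*iv$ is $|v_0|^2-|v_1|^2$, and this is nonnegative on $\tilde L(B_0,0)$. So $\tilde L$ contains no nonzero odd vector near $(B_0,0)$. It is therefore the graph of an odd matrix, which is a smooth extension of $\zeta$.

\smallskip
\emph{Step 3: the map is a diffeomorphism.} Since $\Lambda>0$, Step 2 and \eqref{eq:lyap} extend $\beta$ smoothly to $R=0$. The linear map $\eta\mapsto\eta(M+R)-T_B\eta$ is injective on matrices with columns in $\tilde Lj$, even at $(B_0,0)$. Indeed, there $\tilde Lj$ lies in the spectral subspace of $T_B$ for the nonpositive eigenvalues. So the least-squares solution of \eqref{eq:y} extends $\eta$ smoothly.

The same formula extends $\eta$ at any $R>0$, and gives $\tau^2$ times a smooth function near $\tau=0$. Thus, near any point of a curve $(x(R),y(R))$ with $R\in[0,\infty]$, the equations for $(x,y)$ are restrictions of a smooth differential equation on an open set of the ambient vector space, with parameters $\Lambda$ and $M$. By Lemma~\ref{lem:speed}, the curves move uniformly little on a short interval $[0,R_0]$, so they remain in the domain of the extension. Uniqueness of solutions shows that the map $\cB\to\cA$ is injective. Smooth dependence on initial conditions, in both time directions, shows that it and its inverse are smooth. It also shows that $x$, $y$ and $\zeta$ are smooth on $\cB\times[0,\infty]$.

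\smallskip
\emph{Step 4: the one-forms.} Let $Z=(1+\zeta)N$, with $\zeta$ odd Hermitian and $N$ even. Then
\begin{equation}\label{eq:graph}
\theta(Z)=\rtr\big(iN^*(1-\zeta^2)\,dN\big)+\tfrac12\rtr(ZZ^*i\,d\zeta).
\end{equation}
To see this, put $Q=NN^*$. The term of $\theta(Z)$ containing $d\zeta$ is $\rtr(Q\zeta i\,d\zeta)$, and the odd part of $ZZ^*$ is $\zeta Q+Q\zeta$. Its two summands contribute equally to the last trace, as one sees by taking adjoints.

For $R\in[0,\infty]$ consider the following one-form on $\cB$, where $y_0$ is the even part of $y$:
\[
\vartheta_R=\rtr\big(iMy_0^*(1-\zeta^2)\,dy_0\big)-\tfrac12\rtr(xx^*i\,d\zeta)+\theta(x).
\]
It depends continuously on $R$, by Step 3. For $0<R<\infty$, apply \eqref{eq:graph} to $Z=g\big((M\oplus0)+R\big)^{1/2}$, using a local smooth completion of $\kappa$. Since $a^*(1-\zeta^2)=a^{-1}$, and the odd part of $ZZ^*$ is that of $-xx^*$, we find that $\vartheta_R$ is the pullback of $\Theta-R\,d\psi$. By Proposition~\ref{prop:flow} it is independent of $R$. Hence $\vartheta_0=\vartheta_\infty$.

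At $R=\infty$ we have $\zeta=0$ and $y=\kappa$, so $\vartheta_\infty$ is the right side of \eqref{eq:forms}. At $R=0$, the columns of $y$ and the quaternionic subspace $\im C$ lie in the graph of $\zeta$. Applying this to the columns of $c$ and of $cj$ gives $c_1=\zeta c_0$ and $c_0=\zeta c_1$. So $(1-\zeta^2)c_0=0$. Now \eqref{eq:graph}, applied to $Z=(yM^{1/2},c)$, shows that $\vartheta_0$ is the left side of \eqref{eq:forms}.
\end{proof}

\section{From quaternionic to complex matrices}\label{sec:Pi}

\subsection{The map and its fibers}

\begin{discussion}[One step]\label{rmk:step}
Let $Z=(Z',x)$ be a frame for $X_k$, with last column $x$, and let $Z_-$ be a frame for $X_{k-1}$. Put
\[
\Lambda=ZZ^*,\qquad M=Z_-Z_-^*,\qquad y=Z'Z_-^*M^{-1},\qquad c=Z'-yZ_-.
\]
Then $c$ is $Z'$ composed with the orthogonal projection to $\ker X_{k-1}$. From $Z'^*iZ'=Z_-^*iZ_-$ we get
\[
y^*iy=i,\qquad y^*ic=0,\qquad c^*ic=0,\qquad cZ_-^*=0.
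\]
So $(\Lambda,M,x,y)$ is a quaternionic link with $C=cc^*$. Expanding $Z=(yZ_-+c,x)$ and using these relations gives
\begin{equation}\label{eq:stepH}
\theta(Z)=\theta(Z_-)+\rtr(My^*i\,dy)+\theta(c)+\theta(x).
\end{equation}
Conversely, suppose we are given $Z_-$, a quaternionic link with $M=Z_-Z_-^*$, and a matrix $c$ with $cc^*=C$ and $cZ_-^*=0$. Then $(yZ_-+c,x)$ is a frame for an extension $X_k$ of $X_{k-1}$.

The complex analogue is simpler. Let $W$ and $W_-$ be frames for $A_{2k}$ and $A_{2k-2}$. Then $W=(\kappa W_-,u',u)$ for a unique isometry $\kappa$, and $(WW^*,W_-W_-^*,u+u'j,\kappa)$ is a complex link. Any complex link with $M=W_-W_-^*$ arises in this way, and
\begin{equation}\label{eq:stepC}
\theta(W)=\theta(W_-)+\rtr(iM\kappa^*d\kappa)+\theta(u+u'j).
\end{equation}
\end{discussion}

\begin{construction}\label{con:Pi}
Given $X\in\fsp(n)$, choose frames $Z_k$ for all $X_k$, and put $\Lambda_k=Z_kZ_k^*$. Consecutive frames give quaternionic links. Let $(\Lambda_k,\Lambda_{k-1},u_k+u'_kj,\kappa_k)$ be the complex links corresponding to them under Theorem~\ref{thm:link}. Starting from the empty matrix $W_0$, define
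\[
W_k=(\kappa_kW_{k-1},u'_k,u_k),\qquad\Pi(X)=W_n^*W_n.
\]
Then $W_kW_k^*=\Lambda_k$, and $W_k$ is a frame for $\Pi(X)_{2k}$. Replacing each $Z_k$ by $h_kZ_k$ replaces $W_k$ by $h_kW_k$, by equivariance. So $\Pi$ is well defined. The corner $\Pi(X)_{2k}$ depends only on $X_k$ and has eigenvalues $(\lambda^{(k)},0,\dots,0)$.

We define $\nu^{(k)}$ to be the $k$ largest eigenvalues of $\Pi(X)_{2k-1}$. These are the eigenvalues of $\Lambda_k-u_ku_k^*$, padded with zeros. Conjugating $X_k$ by $\Sp(k-1)$ does not change the $k$th link, so $\nu^{(k)}$ is $\Sp(k-1)$-invariant.
\end{construction}

For $\bm=(m_1,\dots,m_n)$, let $\cS_\bm\subseteq\fsp(n)$ be the set where $\rk X_k=m_k$ for all $k$. Let $\cT_\bm\subseteq\cT$ be the set where $\rk A_{2k}=m_k$ for all $k$. If either is nonempty, the numbers $\delta_k=m_k-m_{k-1}$ lie in $\{0,1,2\}$. The sequence $d_k=k-m_k$ ascends when $\delta_k=0$ and descends when $\delta_k=2$. Let $V_\bm$ be the manifold $V(t_1,\dots,t_r)$ associated with it in Section~\ref{sec:intro}.

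\begin{theorem}\label{thm:strata}
There is a diffeomorphism $\cS_\bm\cong\cT_\bm\times V_\bm$ whose first component is $\Pi$. For any smooth choice of frames on $\cS_\bm$, we have $\theta(Z_n)=\theta(W_n)$.
\end{theorem}

\begin{proof}
The identity follows by induction from \eqref{eq:forms}, \eqref{eq:stepH} and \eqref{eq:stepC}.

For the diffeomorphism, we follow the kernels through one step, in the notation of~\ref{rmk:step}. We view $\Hq^{k-1}$ as a subspace of $\Hq^k$, and use $\ker X_k=\ker Z$.
\begin{itemize}
\item If $\delta_k=0$, then $c=0$. The kernel of $X_k$ is the orthogonal sum of $\ker X_{k-1}$ and a line. This line has a unique unit vector $w_k$ with positive real last coordinate.
\item If $\delta_k=1$, then $c=0$ and $\ker X_k=\ker X_{k-1}$.
\item If $\delta_k=2$, write $C=\gamma\gamma^*$ with $\gamma\in\Hq^{m_k}$. Since $\Lambda i\gamma=xx^*i\gamma$ and $\Lambda>0$, we have $x^*i\gamma\ne0$. Normalize $\gamma$ so that $x^*i\gamma$ is a positive real number. The possible matrices $c$ are then $\gamma v_k^*$, where $v_k$ is any unit vector of $\ker X_{k-1}$. The vector $v_k$ does not depend on the frames. The square matrix $(y,\gamma,x)$ is invertible, so $\ker X_k$ is the orthogonal complement of $v_k$ in $\ker X_{k-1}$.
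\end{itemize}
Define isometric embeddings $\iota_k\colon\ker X_k\to\Hq^t$ inductively, where $t$ is the number of ascents up to step $k$. The map $\iota_k$ agrees with $\iota_{k-1}$ on their common domain, and at an ascent it sends $w_k$ to the new basis vector. If the $s$th descent occurs at step $k$, put $q_s=\iota_{k-1}(v_k)$. By induction, the image of $\iota_k$ is the orthogonal complement of the $q_s$ chosen up to step $k$. So $(q_1,\dots,q_r)\in V_\bm$, and this is the second component of our map.

Conversely, let $A\in\cT_\bm$ and $(q_1,\dots,q_r)\in V_\bm$. Frames for the corners $A_{2k}$ give complex links, and hence quaternionic links. We build the $Z_k$ in turn by~\ref{rmk:step}, taking $v_k=\iota_{k-1}^{-1}(q_s)$ at the $s$th descent. This inverts the first construction. Both constructions are smooth, by Theorem~\ref{thm:link} and the local smoothness of frames.
\end{proof}

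\subsection{Continuity}

It remains to compare different strata.

\begin{proposition}\label{prop:cont}
The map $\Pi$ is continuous.
\end{proposition}

\begin{proof}
Let $X^l\to X$. It is enough to show $\Pi(X^l)\to\Pi(X)$ along a subsequence. Choose frames for which the $\Lambda^l_k$ are diagonal with decreasing entries. Pad $Z^l_k$ and $W^l_k$ with zero rows so that they have $k$ rows. After passing to a subsequence, the $Z_k^l$ converge to padded frames for the $X_k$. We show by induction on $k$ that, along a further subsequence, $W^l_k$ converges to the corresponding padded $W_k$.

Let $m$ and $m'$ be the ranks of $X_k$ and $X_{k-1}$. Extend the trajectory of the $k$th link of $X^l$ to size $k$, by adding an identity block to $g$ and zero blocks to $\Lambda$, $M$ and $x$. Let $y^l$ be the first $m'$ columns of its $g$. Pass to a subsequence along which the endpoints at infinity converge. By Lemma~\ref{lem:infty}, the trajectories converge for each $R\in(0,\infty]$ to a trajectory of the limiting type. Let $(x,y)$ be its corresponding components.

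The first $m'$ diagonal entries of $\Lambda^l_{k-1}$ are bounded away from zero. So Lemma~\ref{lem:speed} applies with a uniform constant, and $(x^l(0),y^l(0))\to(x(0),y(0))$. By the formulas of~\ref{rmk:step}, this limit is the padded quaternionic link of $X$.

By \eqref{eq:infty}, the matrices $x(\infty)$ and $y(\infty)$ vanish below row $m$, so they form a padded complex link. The equations for $(x,y)$ are closed, so $(x,y)$ is the padded curve of this link. By the injectivity in Theorem~\ref{thm:link}, it is the $k$th complex link of $X$. Thus $u^l_k$, $u'^{\,l}_k$ and the first $m'$ columns of $\kappa^l_k$ converge to the required limits. The other columns of $\kappa^l_k$ are bounded, and they multiply rows of $W^l_{k-1}$ that tend to zero. Hence $W^l_k\to W_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The sets $\cT_\bm$ partition $\cT$. So the theorem follows from Construction~\ref{con:Pi}, Theorem~\ref{thm:strata} and Proposition~\ref{prop:cont}. For the statement about symplectic forms, choose frames with $\Lambda_n$ constant, differentiate $\theta(Z_n)=\theta(W_n)$, and apply~\ref{rmk:frames}.
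\end{proof}

\section{The system and its fibers}\label{sec:fibers}

We now prove Theorem~\ref{thm:A}. Up to padding, $\Psi=\Psi_\U\circ\Pi$, so $\Psi$ is continuous. The map $\Pi$ sends $\Orb_\lambda$ onto $\Psi_\U^{-1}(\Delta_\lambda)$, so (U1) gives part (a).

\subsection{Diffeomorphism type and cohomology}

\begin{proof}[Proof of (c)]
A pattern $p$ determines the ranks $\bm$, and $V_p=V_\bm$. Theorem~\ref{thm:strata} identifies $\Psi^{-1}(p)$ with $F^\U_p\times V_p$, as a diffeomorphism of subsets of Euclidean spaces. By (U3), the fiber is therefore an embedded submanifold. The symplectic form restricted to it is pulled back from $F^\U_p$, and so vanishes. It is connected because $V_p$ is, as we see next.
\end{proof}

\begin{proof}[Proof of (d)]
Forgetting $q_s$ presents $V(t_1,\dots,t_s)$ as the unit sphere bundle of a quaternionic vector bundle over $V(t_1,\dots,t_{s-1})$. This bundle is the orthogonal complement of $q_1,\dots,q_{s-1}$ in $\Hq^{t_s}$. Its rank is $d=t_s-s+1$, which equals $d_{k-1}$ if the $s$th descent occurs at step $k$. The spheres $S^{4d-1}$ have dimension at least three, so $V_p$ is $2$-connected.

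The vector bundle is stably trivial as a complex bundle, so its Euler class, which is its top Chern class, is zero. By the Gysin sequence, the cohomology of the total space is free over that of the base on $1$ and a class of degree $4d-1$. By induction there is no torsion, so this odd class has square zero. Thus $H^*(V_p;\Z)$ is exterior on the stated generators. Now apply (U4) and the K\"unneth theorem.
\end{proof}

\subsection{Action variables}

\begin{proof}[Proof of (b)]
Let $t=\dim\Delta_\lambda$, and let $\Sigma=\Psi_\U^{-1}(\Delta^\circ_\lambda)$. The set $\Psi^{-1}(\Delta_\lambda^\circ)$ is nonempty and open in $\Orb_\lambda$. By Lemma~\ref{lem:interior} and its proof, the ranks are constant on it and $V_\bm$ is a point. So $\Pi$ maps it diffeomorphically onto $\Sigma$, and identifies the restrictions of the two symplectic forms.

By the same lemma, the $t$ nonconstant entries of the pattern are simple eigenvalues along $\Sigma$. By (U2) they are smooth, and their flows preserve $\Sigma$. By (U5) these flows define a free action of a $t$-torus whose orbits are the fibers. Transporting the action by $\Pi$ gives a free Hamiltonian action with moment map $\Psi$. Its fibers are $t$-tori and its image has dimension $t$, so $\dim\Orb_\lambda=2t$.

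For density, let $\Delta'$ be the relative interior of a proper face. The ranks are constant over $\Delta'$, and $\Psi^{-1}(\Delta')$ is a smooth image of the semialgebraic set $\Psi_\U^{-1}(\Delta')\times V_\bm$. The fibers of this set over $\Delta'$ have dimension at most $t$, by (c). So its dimension is at most $\dim\Delta'+t<2t$. Hence $\Psi^{-1}(\Delta')$ has measure zero.
\end{proof}

\subsection{Bohr--Sommerfeld fibers}

\begin{proof}[Proof of (e)]
The correspondence $Z_n\mapsto W_n$ between frames is equivariant and preserves $\theta$. So along $\Psi^{-1}(p)$, the prequantum line bundle and its connection are pulled back from $F^\U_p$. Thus $\Psi^{-1}(p)$ is Bohr--Sommerfeld if and only if $F^\U_p$ is.

By (U5), the fundamental group of $F_p^\U$ is generated by orbits of the flows (U2), one for each M-shape of width one. Let $\mu$ be the corresponding eigenvalue and $P$ its eigenprojection, which is constant along the flow. The orbit lifts to the loop of frames $We^{-itP}$, $0\le t\le2\pi$. Along this loop
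\[
\theta=\tr(AP)\,dt=\mu\,dt,
\]
so the holonomy is $e^{\pm2\pi i\mu}$. The fiber is therefore Bohr--Sommerfeld exactly when all these numbers $\mu$ are integers.

Any entry of the padded pattern either occurs in the top row or is one of these $\mu$, as one sees by following it upward until it disappears. So the condition is that $p$ be integral. The count of Bohr--Sommerfeld fibers is then Zhelobenko's theorem.
\end{proof}

\end{document}
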